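# A short proof of the hidden symmetry of differential forms on quantum matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinel'shchikov and Vaksman showed that the differential calculus on quantum $m\times n$ matrices is covariant under all of $U_q\mathfrak{sl}_{m+n}$. We give an elementary proof. The differential of the corner entry $z$ is a normal element, so the twisted commutator with $z$ commutes with $d$. This commutator is the one Chevalley generator that acts nonlinearly. We also prove the embedding that defines the action on functions.

## 1. Introduction

### Previous work

The theorem was announced, with a sketch of proof, in [SV1]. The detailed proof is in [SV2] and [SSV, §§2–3]; see also [SStV, V]. It has four stages.

1. Functions and 1-forms are constructed as graded duals of two generalized Verma modules.
2. A Poincaré–Birkhoff–Witt basis of $U_q\mathfrak{sl}_{m+n}$ and specialization at $q=1$ give the generators, the relations between functions, and the freeness of the module of 1-forms.
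3. The multiplicative formula for the universal $R$-matrix gives the relations between functions and 1-forms.
4. Higher forms are obtained by universal prolongation.

The duality construction applies to all irreducible Hermitian symmetric spaces.

There are two related approaches. Chu, Ho and Zumino [CHZ] study quantum Grassmannians in coordinates given by a quotient of two matrix blocks. To deduce the theorem by realizing the calculus in such coordinates, one must also show that the realization is faithful on forms. Tanisaki [Tan] recently gave a new construction, using quantum root vectors, of the Heckenberger–Kolb calculus on the compact quantum flag manifold.

### What is new

The theorem is known, and our contribution is the proof. We define the operators directly on the algebra of all forms, given by its generators and relations. The difficult generator $F_m$ is *defined* as a twisted commutator with the corner entry $z$, so it respects the relations automatically. One column of the $R$-matrix shows that it commutes with $d$. The corresponding row handles $E_m$.

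Commutator formulas of this kind are known on *functions*: see Majid [M] for special conformal transformations, and Berenstein–Schmidt [BS, §2.1] for quantum unipotent groups. To my knowledge, the new point is that normality of $dz$ extends the formula to forms of every degree and proves the theorem.

We use no Verma modules, root vectors, universal $R$-matrix or universal prolongation. We need no basis or faithful realization of the forms of positive degree, and we check no Serre relation. The extension to forms consists of Lemma 1 and the last paragraph of §5. The rest proves the embedding of functions [SV1, Proposition 1], which the theorem presupposes. The only results quoted are the two textbook facts (A) and (B) below.

## 2. Definitions and statement

Let $k=\mathbb C(q)$, $h=q^{-1}-q$ and $N=m+n$, with $m,n\ge1$. We write $[i<j]$ for $1$ if $i<j$ and for $0$ otherwise.

### The quantum group

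The Hopf algebra $U=U_q\mathfrak{sl}_N$ has generators $E_i,F_i,K_i^{\pm1}$ ($1\le i<N$), the usual relations, and coproduct

$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i^{\pm1}=K_i^{\pm1}\otimes K_i^{\pm1}.$$

Operators with these names on an algebra *obey the Leibniz rules* if the $K_i^{\pm1}$ are unital algebra homomorphisms and

$$E_i(fg)=E_i(f)\,g+K_i(f)\,E_i(g),\qquad F_i(fg)=F_i(f)\,K_i^{-1}(g)+f\,F_i(g).$$

On a free algebra such operators exist with arbitrarily prescribed values on the generators. A $U$-module algebra is an algebra with such operators that also satisfy the relations of $U$.

The dual $U^*$ is a $U$-module algebra, with product dual to $\Delta$ and action $\langle\xi f,\eta\rangle=\langle f,\eta\xi\rangle$. Let $u_{rj}\in U^*$ be the matrix coefficients of the vector representation. Thus $\langle u_{rj},1\rangle=\delta_{rj}$ and

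$$E_iu_{rj}=\delta_{i+1,j}\,u_{ri},\qquad F_iu_{rj}=\delta_{ij}\,u_{r,i+1},\qquad K_iu_{rj}=q^{\delta_{ij}-\delta_{i+1,j}}u_{rj}.\tag{1}$$

For $j_1<\dots<j_m$ put

$$x(j_1,\dots,j_m)=\sum_{s\in S_m}(-q)^{l(s)}u_{1j_{s(1)}}\cdots u_{mj_{s(m)}},\qquad x=x(1,\dots,m),$$

where $l(s)$ is the number of inversions of $s$.

**Fact (A)** (quantum determinants are alternating; [PW, §4.1], [KS, §9.2]). For an arbitrary sequence of indices put

$$D(j_1,\dots,j_m)=\sum_{s\in S_m}(-q)^{l(s)}u_{s(1)j_1}\cdots u_{s(m)j_m}.$$

This equals $x(j_1,\dots,j_m)$ if the sequence is increasing. It vanishes if two indices coincide. It is multiplied by $-q$ when two adjacent indices in increasing order are interchanged.

### The calculus

Define $\check R$ on $k^r\otimes k^r$ by

$$\check R(e_i\otimes e_j)=q^{-\delta_{ij}}\,e_j\otimes e_i+h\,[i<j]\,e_i\otimes e_j.\tag{2}$$

Its matrix is symmetric, it satisfies $\check R^2=h\check R+1$, and it commutes with $g\otimes g$ for every diagonal matrix $g$.

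**Fact (B)** (Jimbo [J]). Let $U_q\mathfrak{sl}_r$ act on $k^r$ by

$$E_ie_j=\delta_{ij}\,e_{j+1},\qquad F_ie_j=\delta_{i+1,j}\,e_{j-1},\qquad K_ie_j=q^{\delta_{i+1,j}-\delta_{ij}}e_j.\tag{3}$$

Then $\check R$ commutes with the action on $k^r\otimes k^r$.

(To check the conventions, note that both eigenspaces of $\check R$ are submodules. One is spanned by the $e_i\otimes e_i$ and the $e_j\otimes e_i+q^{-1}e_i\otimes e_j$, the other by the $e_j\otimes e_i-q\,e_i\otimes e_j$, where $i<j$.)

Let $V=k^m\otimes k^n$, with basis $t_a^\alpha=e_\alpha\otimes e_a$. Let $R_1$ and $R_2$ be the operators on $V\otimes V$ given by $\check R$ on the upper and on the lower indices, respectively. They commute. Put $\sigma=R_1R_2$. The quadratic equation for $\check R$ gives

$$(1+\sigma)(R_1-R_2)=0.\tag{4}$$

For $w=v\otimes v'$, define elements of the free algebra $k\langle V\oplus dV\rangle$ by

$$w_{00}=v\,v',\qquad w_{10}=dv\;v',\qquad w_{01}=v\;dv',\qquad w_{11}=dv\;dv',$$

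and extend linearly in $w$. The algebra $\Omega=\Omega^*(\mathrm{Mat}(m,n))_q$ is the quotient by the relations

$$\big((R_1-R_2)w\big)_{00}=0,\qquad w_{10}=(\sigma w)_{01},\qquad w_{11}=-(\sigma w)_{11}\qquad(w\in V\otimes V).\tag{5}$$

It is graded by $\deg v=0$ and $\deg dv=1$. The differential $d$ is the odd derivation with $v\mapsto dv$ and $dv\mapsto0$. It respects the first relation by (4) and the second relation. It sends the second relation to the third, and it kills the third. Put $A=\Omega^0=\mathbb C[\mathrm{Mat}(m,n)]_q$.

**Theorem** (Sinel'shchikov–Vaksman).

**(a)** *The element $x$ is invertible in $U^*$, and*

$$t_a^\alpha\longmapsto y_a^\alpha:=x^{-1}\,x(1,\dots,\widehat\alpha,\dots,m,\,N+1-a)$$

*extends to an algebra embedding $\iota:A\to U^*$ whose image is a $U$-submodule. Thus $A$ is a $U$-module algebra.*

**(b)** *There is a unique $U$-module algebra structure on $\Omega$ for which the inclusion $A\hookrightarrow\Omega$ and the differential $d$ are morphisms of $U$-modules.*

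**Two misprints.** Our formulas correct two slips in the arXiv text of [SV1].

- The first relation in (5) is printed there with $t_d^\beta t_c^\alpha$ in place of the standard $t_c^\alpha t_d^\beta$. Read literally, it would give $t_2^1t_1^1=0$.
- The embedding is printed as $t_a^\alpha\mapsto y_{n+1-a}^{m+1-\alpha}$. That numbering goes with $[i>j]$ in (2), whereas the printed $\check R$ has $[i<j]$. Changing either one gives the same theorem, up to renaming the generators. We keep the printed $\check R$.

### The action on generators

From now on write $E=E_m$, $F=F_m$, $K=K_m$ and $z=t_n^m$. The action will be given by the following formulas.

**(T1)** For $i<m$, the generators $E_i,F_i,K_i$ act on the upper index of $t_a^\alpha$ by (3). For $i<n$, the generators $E_{N-i},F_{N-i},K_{N-i}$ act on the lower index as $E_i,F_i,K_i$ do in (3).

**(T2)** The remaining generators act by

$$Kt_a^\alpha=q^{-\delta_{\alpha m}-\delta_{an}}\,t_a^\alpha,\qquad Et_a^\alpha=q^{-1}\delta_{\alpha m}\delta_{an},\qquad Ft_a^\alpha=-t_n^\alpha\,K^{-1}(t_a^m).$$

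In all cases $K_i^{-1}$ acts as the inverse of $K_i$.

## 3. The operators on forms

**Lemma 1.** *There are degree-preserving operators $E_i,F_i,K_i^{\pm1}$ on $\Omega$ that obey the Leibniz rules, commute with $d$, and satisfy (T1) and (T2).*

*Proof.* Let $\lambda\in V^*$ be the functional "coefficient of $z$". Both indices of $z$ are maximal, so (2) gives the first of the identities

$$\sigma(z\otimes v)=Kv\otimes z\quad(v\in V),\qquad\qquad(\lambda\otimes1)\,\sigma=K\otimes\lambda.\tag{6}$$

The second is the transpose of the first, since the matrices of $\sigma$ and $K$ are symmetric.

Define each generator $X\ne F$ on $k\langle V\oplus dV\rangle$ by (T1), (T2), the rule $X(dv)=d(Xv)$, and the Leibniz rules. These operators commute with $d$ on generators, hence everywhere. We check that they descend to $\Omega$, and then define $F$.

*The generators other than $E$ and $F$.* Such an $X$ preserves $V$, and $X(w_{rs})=(\Delta(X)w)_{rs}$ for $r,s\in\{0,1\}$. The operator $\Delta(X)$ commutes with $R_1$ and $R_2$. For the generators in (T1) this follows from (B). For $K^{\pm1}$ it holds because $K$ is a tensor product of two diagonal matrices. So $X$ preserves the span of the relations (5).

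*The generator $E$.* We have $qEv=\lambda(v)$ and $E(dv)=0$. By (6),

$$\begin{aligned}
qE(w_{00})&=(\lambda\otimes1+K\otimes\lambda)w=(\lambda\otimes1)(1+\sigma)w,\\
qE\big(w_{10}-(\sigma w)_{01}\big)&=d\big((K\otimes\lambda)w-(\lambda\otimes1)\sigma w\big)=0,\\
E(w_{11})&=0.
\end{aligned}$$

By (4), the first line vanishes on the image of $R_1-R_2$. So $E$ kills all the relations.

*The generator $F$.* Define, directly on $\Omega$,

$$F\omega=\frac{\omega z-z\,K^{-1}(\omega)}{1-q^{-2}}.\tag{7}$$

Its Leibniz rule is the identity

$$\omega\eta z-zK^{-1}(\omega\eta)=\big(\omega z-zK^{-1}\omega\big)K^{-1}\eta+\omega\big(\eta z-zK^{-1}\eta\big).$$

By (5) and (6) we have $dz\,v=K(v)\,dz$ and $dz\,dv=-K(dv)\,dz$. Hence $dz$ is normal:

$$dz\;\omega=(-1)^pK(\omega)\,dz\qquad(\omega\in\Omega^p).$$

Therefore

$$(1-q^{-2})(dF-Fd)\,\omega=(-1)^p\omega\,dz-dz\,K^{-1}(\omega)=0.$$

It remains to compute $Ft_a^\alpha$. For $w=t_n^\alpha\otimes t_a^m$, formula (2) gives

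$$R_1w=q^{\delta_{\alpha m}}\,z\otimes t_a^\alpha+hw,\qquad R_2w=q^{-\delta_{an}}\,t_a^\alpha\otimes z.$$

(When $\alpha=m$, use $q^{-1}=q+h$.) The first relation in (5), multiplied by $q^{\delta_{an}}$, now reads

$$t_a^\alpha z-zK^{-1}(t_a^\alpha)=h\,q^{\delta_{an}}\,t_n^\alpha t_a^m=-(1-q^{-2})\,t_n^\alpha K^{-1}(t_a^m).$$

This is the formula in (T2). ∎

## 4. The ratios of minors

**Lemma 2.** *The element $x$ is invertible. The elements $y_a^\alpha\in U^*$ vanish at $1\in U$ and satisfy (T1) and (T2), with $y$ in place of $t$.*

*Proof.* Let $c_j$ be the column $(u_{1j},\dots,u_{mj})^{\mathsf T}$, and let $P$ be the square matrix with columns $c_1,\dots,c_m$.

*Invertibility.* We use a standard argument of Takeuchi [Tak]. Let $f$ be $x$ or $P$, viewed as a linear map from $U$ to scalars or to matrices. It takes invertible values on the monomials in the $K_i^{\pm1}$. Distinct group-like elements are linearly independent, so some linear map $g$ takes the inverse values on these monomials. Then $\nu=1-fg$ vanishes on them.

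Consequently $\nu^r$ vanishes on each word containing fewer than $r$ letters $E_i,F_i$. Indeed, every term of the $r$-fold coproduct of such a word has a tensor factor free of these letters. So $\sum_{r\ge0}\nu^r$ is well defined and is an inverse of $fg$. Likewise $gf$ is invertible, and hence so is $f$.

*Cramer's rule.* As in [CHZ], we divide one matrix block by the other. Since $P$ is invertible, for $j>m$ we can write $c_j=\sum_{\beta\le m}c_\beta Z_{\beta j}$ with $Z_{\beta j}\in U^*$. Substitute this into the last factor of each term of $D$. By (A),

$$x(1,\dots,\widehat\alpha,\dots,m,j)=\sum_\beta D(1,\dots,\widehat\alpha,\dots,m,\beta)\,Z_{\beta j}=(-q)^{m-\alpha}\,x\,Z_{\alpha j}.$$

With $b_\alpha=(-q)^{\alpha-m}c_\alpha$, this says that

$$c_{N+1-a}=\sum_{\alpha=1}^m b_\alpha\,y_a^\alpha.\tag{8}$$

Evaluating (8) at $1\in U$ gives $\langle y_a^\alpha,1\rangle=0$.

*The action.* Apply each generator to (8), using (1) and the Leibniz rules. We may compare right coefficients of the $b_\alpha$, because $P$ is invertible.

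**Case $i>m$.** The $b_\alpha$ are fixed by $K_i$ and killed by $E_i$ and $F_i$. So $y_a^\alpha$ transforms in its lower index as $c_{N+1-a}$ does. This is the second half of (T1).

**Case $i<m$.** The left side of (8) is fixed by $K_i$ and killed by $E_i$ and $F_i$. Applying $K_i$ gives $K_iy_a^\alpha=q^{\delta_{i+1,\alpha}-\delta_{i\alpha}}y_a^\alpha$. Since $E_ib_{i+1}=-qb_i$ and $F_ib_i=-q^{-1}b_{i+1}$, applying $E_i$ and $F_i$ gives

$$0=-q\,b_i\,y_a^{i+1}+\sum_\alpha K_i(b_\alpha)\,E_iy_a^\alpha,\qquad 0=-b_{i+1}\,y_a^i+\sum_\alpha b_\alpha\,F_iy_a^\alpha.$$

As $K_ib_i=qb_i$, this is the first half of (T1).

**Case $i=m$.** Applying $K$ gives $Ky_a^\alpha=q^{-\delta_{\alpha m}-\delta_{an}}y_a^\alpha$. Applying $E$ and $F$ gives

$$\delta_{an}\,b_m=\sum_\alpha q^{\delta_{\alpha m}}\,b_\alpha\,Ey_a^\alpha,\qquad 0=c_{m+1}\,K^{-1}(y_a^m)+\sum_\alpha b_\alpha\,Fy_a^\alpha.$$

Since $c_{m+1}=\sum_\alpha b_\alpha y_n^\alpha$ by (8), this is (T2). ∎

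## 5. Proof of the theorem

Let $\widetilde U$ be the free algebra on the symbols $E_i,F_i,K_i,K_i^{-1}$. It is a bialgebra, with the same formulas for the coproduct and counit as $U$. A family of operators obeying the Leibniz rules is the same thing as a $\widetilde U$-module algebra structure.

Thus $U^*$ is a $\widetilde U$-module algebra, and so are $\Omega$ and $A$, by Lemma 1. We give the free algebra $T=k\langle V\rangle$ the structure defined by (T1) and (T2).

### Part (a)

*The homomorphism.* Consider the algebra maps $p:T\to A$, $t_a^\alpha\mapsto t_a^\alpha$, and $\varphi:T\to U^*$, $t_a^\alpha\mapsto y_a^\alpha$. They are $\widetilde U$-linear by Lemmas 1 and 2, and $p$ is onto.

Write $f(0)$ for the constant term of an element of $T$ or $A$. This is well defined on $A$ because the relations (5) are quadratic. Since $\langle y_a^\alpha,1\rangle=0$, for $f\in T$ and $\xi\in\widetilde U$ we have

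$$\langle\varphi(f),\xi\rangle=\langle\varphi(\xi f),1\rangle=(\xi f)(0)=(\xi\,p(f))(0).\tag{9}$$

So $\varphi=\iota\circ p$ for a $\widetilde U$-linear algebra map $\iota:A\to U^*$. In particular, the image of $\iota$ is a $U$-submodule.

*Injectivity.* Order the $t_a^\alpha$ lexicographically by $(\alpha,a)$. The first relation in (5) reads

$$q^{-\delta_{\alpha\beta}}\,t_a^\beta t_b^\alpha=q^{-\delta_{ab}}\,t_b^\alpha t_a^\beta+h\big([a<b]-[\alpha<\beta]\big)\,t_a^\alpha t_b^\beta.\tag{10}$$

When $(\beta,a)>(\alpha,b)$, it rewrites $t_a^\beta t_b^\alpha$ in terms of lexicographically smaller words. So the ordered monomials span $A$. It suffices to show that $\varphi(f)\ne0$ for every nonzero combination $f\in T$ of ordered monomials.

As in the earlier proofs, we do this by setting $q=1$. Rescale $f$ so that its coefficients lie in $\mathbb C[q]$ and do not all vanish at $1$. Setting $q=1$ and letting the variables commute turns $f$ into a nonzero polynomial $\bar f$.

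The $E_i$ preserve $\mathbb C[q^{\pm1}]\langle t_a^\alpha\rangle\subset T$. Under the same reduction they become the vector fields

$$\bar E_m=\partial_n^m,\qquad \bar E_\alpha=\sum_a t_a^{\alpha+1}\partial_a^\alpha\quad(\alpha<m),\qquad \bar E_{N-a}=\sum_\alpha t_{a+1}^\alpha\partial_a^\alpha\quad(a<n),$$

where $\partial_a^\alpha=\partial/\partial t_a^\alpha$. We have $[\partial_a^{\alpha+1},\bar E_\alpha]=\partial_a^\alpha$ and $[\partial_{a+1}^\alpha,\bar E_{N-a}]=\partial_a^\alpha$. So the algebra generated by the $\bar E_i$ contains every $\partial_a^\alpha$.

Some Taylor coefficient of $\bar f$ at $0$ is nonzero. Hence there is a word $\xi$ in the $E_i$ for which the Laurent polynomial $(\xi f)(0)$ is nonzero at $q=1$. By (9), $\varphi(f)\ne0$. This proves (a). It also shows that the ordered monomials form a basis of $A$.

### Part (b)

Uniqueness holds because $A$ and $dA$ generate $\Omega$. For existence, by Lemma 1 and the $\widetilde U$-linearity of $\iota$, we need only show that $J=\ker(\widetilde U\to U)$ annihilates $\Omega$. It annihilates $A$, because $\iota$ is injective. It annihilates $dA$, because $\widetilde U$ commutes with $d$. Finally, $\widetilde U\to U$ is a bialgebra map, so $\varepsilon(J)=0$ and $\Delta J\subset J\otimes\widetilde U+\widetilde U\otimes J$. The elements annihilated by $J$ therefore form a subalgebra. It contains $A$ and $dA$, so it is all of $\Omega$. ∎

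## 6. Numerical values of $q$

Remark 2 of [SV1] specializes the action to complex numbers that are not roots of unity. The proof above gives this too, and a little more.

**Corollary.** *Let $q_0$ be an element of any field, with $q_0\ne0$ and $q_0^2\ne1$. Define $U_{q_0}\mathfrak{sl}_N$ and $\Omega_{q_0}$ over that field by the same generators and relations. Then (T1) and (T2) extend uniquely to a $U_{q_0}\mathfrak{sl}_N$-module algebra structure on $\Omega_{q_0}$ that commutes with $d$.*

*Proof.* Fact (B) is a matrix identity over $\mathbb Z[q^{\pm1}]$, and the proof of Lemma 1 divides only by $q$ and $1-q^{-2}$. So Lemma 1 holds at $q_0$.

Let $\rho\in\widetilde U$ be a defining relation of $U$, with the denominator $q-q^{-1}$ cleared, and let $f$ be a word in the $t_a^\alpha$. Using (T1), (T2), the Leibniz rules and (10), write $\rho f$ as a combination of ordered monomials with coefficients in $\mathbb Z[q^{\pm1}]$. These coefficients vanish, because $\rho f=0$ in $A$ and the ordered monomials form a basis. The same computation therefore gives $\rho f=0$ at $q_0$.

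So the relations of $U_{q_0}\mathfrak{sl}_N$ hold on $\Omega^0_{q_0}$. The argument of part (b) extends them to $\Omega_{q_0}$ and gives uniqueness. ∎
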